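\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}

\title{Gr\"obner bases of tree tensor network varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the trees and rank bounds for which the minors defining a tree tensor network variety form a Gr\"obner basis in every format. The answer is read off from the forest obtained by contracting redundant edges and deleting edges of rank one. If this forest is a union of paths, a suitable term order exists in every format and over every field. Otherwise no term order works once the format is large. For tensor trains we give explicit term orders, and show that the usual lexicographic and reverse lexicographic orders fail.
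\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The minors of a fixed size of a generic matrix form a Gr\"obner basis \cite{Stu90}. This theorem turns questions about the degree, Hilbert series and singularities of determinantal varieties into combinatorics. For tensors, the closest analogues of determinantal varieties are the tree tensor network varieties. They include the varieties of bounded Tucker, hierarchical Tucker and tensor train rank, which are widely used in numerical analysis and quantum physics \cite{Hac,Ose}. In this paper, we decide when the Gr\"obner basis theorem extends to them.

A \emph{network} $\cN=(T,P,\br)$ consists of a finite tree $T$, a set $P$ of vertices called \emph{physical}, and a positive integer $r_e$ for each edge $e$. A \emph{format} $\bn$ assigns a positive integer $n_v$ to each vertex, with $n_v=1$ for $v\notin P$. Consider a tensor of variables $x_u$, indexed by $u\in\prod_v[n_v]$. Removing an edge $e$ divides the vertices into two sets, and so arranges the variables into a matrix $M_e$, called a \emph{flattening}. Set
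\[G(\cN,\bn):=\bigcup_e\,\{\text{minors of $M_e$ of size $r_e+1$}\}.\]
The tree tensor network variety $X(\cN,\bn)$ is the zero set of $G(\cN,\bn)$. When $T$ is a path, it is a \emph{tensor train variety}.

Borovik--Friedman--Ho\c{s}ten--Pfeffer \cite[Conjecture 5.10]{BFHP}, following unpublished notes of Sturmfels, conjectured that for tensor trains these minors generate the prime ideal and form a Gr\"obner basis. Ho\c{s}ten--Chakrabarty Paul--Schmidt--Skurt \cite{HPSS} proved the statement on generation, for all trees. They then asked whether, for a general tree, the minors form a Gr\"obner basis for some term order \cite[\S 6]{HPSS}. The answer is positive for two flattenings, by the work of Illian--Li \cite{IL} and Fieldsteel--Klein \cite{FK} on double determinantal ideals.

To state our answer, we simplify a network using two moves.
\begin{enumerate}
\item[(C)] Contract an edge $e$ that has an endpoint $v\notin P$ with $r_e\geq\prod_{f\ni v,\,f\neq e}r_f$. The merged vertex takes the place of the other endpoint of $e$.
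\item[(D)] Delete an edge $e$ with $r_e=1$, splitting the network in two.
\end{enumerate}
The first move discards a rank condition implied by the others, and the second separates the factors of a Segre product. A \emph{reduction} of $\cN$ is a forest obtained by applying these moves until neither is possible. Our main result is a dichotomy.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:introA}
Let $\cN$ be a network, and choose any reduction of it.
\begin{enumerate}
\item If every component of the reduction is a path, then in every format $G(\cN,\bn)$ is a Gr\"obner basis for some term order.
\item Otherwise, in all sufficiently large formats, $G(\cN,\bn)$ is not a Gr\"obner basis for any term order.
\end{enumerate}
\end{thm}

For example, if all vertices are physical and all ranks are at least two, then the first case occurs exactly when $T$ is a path. Tensors of multilinear rank at most $(r_1,r_2,r_3)$, where $r_1\leq r_2\leq r_3$, fall under the first case exactly when $r_3\geq r_1r_2$.

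The proof of the second case has to exclude all term orders at once. A term order ranks the four products of opposite entries of a $2\times2\times2$ tensor, and this always forces two of the three flattenings to select the same leading monomials among them. Ramsey's theorem makes the coincidence uniform on a large subtensor, where we use it to find a leading monomial that no minor accounts for. A combinatorial argument then locates such a configuration in every network whose reduction branches. The bound on the format comes from Ramsey's theorem, and we do not decide what happens for these networks in small formats.

The first case rests on the following statement, which provides term orders for the conjecture on tensor trains.

\begin{thm}[see Theorem \ref{thm:train}]
For a tensor train, order the rows of each flattening colexicographically and its columns lexicographically. There are term orders selecting the main diagonal of every minor of every flattening. For each such order, and for all ranks, the minors form a Gr\"obner basis.
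\end{thm}

The arrangement of the rows matters. If both rows and columns are ordered lexicographically, the corresponding statement is false, already for $5\times4\times5$ tensors with ranks $(2,2)$; see Proposition \ref{prop:lex}.

\subsection*{Plan of the paper}
In \S\ref{sec:review}, we collect the facts we need on minors and tableaux. Tensor trains and their Segre products are treated in \S\ref{sec:trains}. In \S\ref{sec:main}, we construct the obstruction and prove the classification. Finally, \S\ref{sec:examples} applies it to the standard tensor formats and discusses lexicographic orders.

\section{Minors, term orders and tableaux}\label{sec:review}

\subsection{Flattenings}
We work over an algebraically closed field $K$ of any characteristic. Being a Gr\"obner basis is unaffected by field extension, so our statements about Gr\"obner bases hold over every field. We call a set of polynomials a Gr\"obner basis if it is a Gr\"obner basis of the ideal it generates. The leading monomial of $f$ is $\LM(f)$, and the initial ideal of $I$ is $\ini(I)$.

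Let $S=K[x_u]$ be the polynomial ring on the entries of a tensor. We refer to the coordinates of the index $u$ as \emph{modes}. For a set $A$ of modes, the flattening $M_A$ is the matrix whose rows are indexed by the modes in $A$ and whose columns are indexed by the other modes. If $A$ and $B$ are disjoint, then for every tensor with entries in $K$, the column space of $M_{A\cup B}$ lies in the tensor product of the column spaces of $M_A$ and $M_B$. Therefore
\begin{equation}\label{eq:rank}
\rk M_{A\cup B}\leq \rk M_A\cdot\rk M_B.
\end{equation}

It follows from \eqref{eq:rank} that move (C) does not change the variety $X(\cN,\bn)$. If move (D) splits $\cN$ into $\cN'$ and $\cN''$, then
\begin{equation}\label{eq:segre}
X(\cN,\bn)=\{t'\otimes t'' : t'\in X(\cN',\bn'),\ t''\in X(\cN'',\bn'')\},
\end{equation}
where $\bn'$ and $\bn''$ are the restrictions of $\bn$. Indeed, the tensors with $\rk M_e\leq 1$ are the products $t'\otimes t''$, and tensoring with a nonzero tensor does not change the ranks of the remaining flattenings.

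A \emph{subtensor} is obtained by choosing a nonempty subset of the indices in each mode.

\begin{lem}\label{lem:basic}
Let $G\subset S$ be a set of minors of flattenings, and fix a term order.
\begin{enumerate}
\item If $G$ is a Gr\"obner basis over $\QQ$, then it is one over every field.
\item If $G$ is a Gr\"obner basis, then it generates a radical ideal.
\item If $G$ is a Gr\"obner basis and $S'\subset S$ is the polynomial ring of a subtensor, then $G\cap S'$ is a Gr\"obner basis.
\end{enumerate}
\end{lem}

\begin{proof}
Minors have integer coefficients and leading coefficient $\pm1$. The reductions to zero in Buchberger's criterion therefore take place over $\ZZ$, which gives (1). Part (2) holds because the leading monomials are squarefree.

For (3), let $f$ be a nonzero element of the ideal of $S'$ generated by $G\cap S'$. Then $\LM(f)$ is divisible by $\LM(g)$ for some $g\in G$. All terms of $g$ use the same indices in each mode, so $g\in S'$.
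\end{proof}

\subsection{Diagonal orders}
Let $M$ be a matrix of distinct variables, and write $I_t(M)$ for the ideal generated by its minors of size $t$. A term order is \emph{diagonal} for $M$ if the leading monomial of every minor is the product of the entries on its main diagonal. It suffices to check this on minors of size two, since then removing an inversion from a permutation increases the corresponding term. Antidiagonal orders are defined similarly.

We use three classical facts.
\begin{itemize}
\item The ideal $I_t(M)$ is prime \cite{BV}.
\item The minors of size $t$ form a Gr\"obner basis for every diagonal or antidiagonal order \cite{Stu90}.
\item In characteristic zero, let $\GL(U)$ act on the polynomial ring by row operations on $M$. Then $I_{r+1}(M)$ is the sum of the isotypic components of the Schur modules $\Sch_\lambda U$ for which $\lambda$ has more than $r$ rows \cite{DEP}.
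\end{itemize}

For any term order, we say that two entries of $M$ in different rows and columns \emph{lead in $M$} if their product is the leading monomial of the minor of size two that they determine. Any two factors of the leading monomial of a minor lead in $M$, since otherwise exchanging their columns would produce a larger term. For a diagonal order the converse holds as well: entries that pairwise lead in $M$ form the main diagonal of a minor.

\subsection{The RSK correspondence}\label{sec:rsk}
Let $E$ be an $a\times c$ matrix of nonnegative integers. Read its columns from left to right, and in column $k$ record each row index $i$ exactly $E_{ik}$ times, in increasing order. Let $\mathsf P(E)$ be the Schensted insertion tableau of this word, and set $\mathsf Q(E):=\mathsf P(E^{t})$. The following can be found in \cite[Chapters 2--5]{Ful}.
\begin{enumerate}
\item[(R1)] The map $E\mapsto(\mathsf P(E),\mathsf Q(E))$ is a bijection onto the pairs of semistandard tableaux of equal shape, with entries in $[a]$ and $[c]$ respectively.
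\item[(R2)] The number of rows of this shape is the length of the longest antidiagonal of nonzero entries in a square submatrix of $E$.
\item[(R3)] Concatenating words multiplies their insertion tableaux. Given shapes $\mu_1,\dots,\mu_m$ and a tableau of shape $\lambda$, the number of ways to write it as a product of tableaux of shapes $\mu_1,\dots,\mu_m$ is the multiplicity of $\Sch_\lambda$ in $\Sch_{\mu_1}\otimes\dots\otimes\Sch_{\mu_m}$.
\end{enumerate}

\section{Tensor trains}\label{sec:trains}

\subsection{Two flattenings}
Let $A_1,\dots,A_m$ be $a\times c$ matrices of distinct variables. For a permutation $\pi$ of $[m]$, set
\[H=\begin{bmatrix}A_1&\cdots&A_m\end{bmatrix},\qquad
V=\begin{bmatrix}A_{\pi(1)}\\ \vdots\\ A_{\pi(m)}\end{bmatrix}.\]
When $\pi$ is the identity, the next proposition is the theorem on double determinantal ideals of \cite{FK,IL}. We need arbitrary $\pi$. The proof applies the counting method of \cite{Stu90} one block at a time. Related uses of RSK for commuting row and column actions appear in \cite{DK,PSY}.

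\begin{prop}\label{prop:two}
Suppose that a term order is diagonal for both $H$ and $V$. Then for all $r$ and $s$, the minors of $H$ of size $r+1$ and the minors of $V$ of size $s+1$ together form a Gr\"obner basis.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}, we may work over $\QQ$. Reverse the order of the rows in each block, and reverse the order of the blocks in $V$. This reverses the rows of both matrices, so we may assume instead that the order is antidiagonal for both. Call a monomial \emph{standard} if it is divisible by none of the leading monomials of the given minors. It is enough to show that the number of standard monomials of degree $d$ equals the dimension of the quotient ring in degree $d$.

Let $U$ and $W$ have dimensions $a$ and $c$. For a tuple of partitions $\mu=(\mu_1,\dots,\mu_m)$, let $U_\mu$ be the sum of the isotypic components of $\bigotimes_j\Sch_{\mu_j}U$ with at most $r$ rows. Define $W_\mu\subset\bigotimes_j\Sch_{\mu_j}W$ in the same way, using $s$. The Cauchy formula, applied to each block, gives
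\[S=\bigoplus_\mu\Big(\bigotimes_j\Sch_{\mu_j}U\Big)\otimes\Big(\bigotimes_j\Sch_{\mu_j}W\Big).\]
The ideal $I_{r+1}(H)$ is the sum of the $\GL(U)$-isotypic components with more than $r$ rows. Likewise, $I_{s+1}(V)$ is the sum of the $\GL(W)$-isotypic components with more than $s$ rows. The quotient by their sum therefore has dimension
\begin{equation}\label{eq:count}
\sum_{|\mu_1|+\dots+|\mu_m|=d}\dim U_\mu\cdot\dim W_\mu
\end{equation}
in degree $d$.

A monomial is given by exponent matrices $E_1,\dots,E_m$. By (R2) and (R3), it is standard exactly when $\mathsf P(E_1)\cdots\mathsf P(E_m)$ has at most $r$ rows and $\mathsf Q(E_{\pi(1)})\cdots\mathsf Q(E_{\pi(m)})$ has at most $s$ rows. Fix the shapes $\mu_j$ of the $E_j$. By (R1), the two tuples of tableaux can then be chosen independently. By (R3), there are $\dim U_\mu$ admissible choices for the first and $\dim W_\mu$ for the second, whatever $\pi$ is. Hence \eqref{eq:count} also counts the standard monomials.
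\end{proof}

\subsection{Paths}
Let $T$ be the path with vertices $1,\dots,N$. Its $k$th flattening $M_k$ has rows indexed by $(u_1,\dots,u_k)$ and columns indexed by $(u_{k+1},\dots,u_N)$. We order the rows colexicographically, so that $u_k$ is the most significant index. We order the columns lexicographically, so that $u_{k+1}$ is the most significant index.

\begin{thm}\label{thm:train}
There is a term order that is diagonal for all of $M_1,\dots,M_{N-1}$. For every such order and every choice of ranks, $G(\cN,\bn)$ is a Gr\"obner basis.
\end{thm}

\begin{proof}
Let $\varepsilon=1/\max_v n_v$, and give $x_u$ the weight
\[\omega(u)=\sum_{p<q}\varepsilon^{q-p}u_pu_q.\]
Fix $k$. Up to a function of the row of $M_k$ and a function of the column, $\omega(u)$ equals
\[\varepsilon\Big(\sum_{p\leq k}\varepsilon^{k-p}u_p\Big)\Big(\sum_{q>k}\varepsilon^{q-k-1}u_q\Big).\]
The first sum is strictly increasing in the row, and the second is strictly increasing in the column. So the diagonal is the unique term of largest weight in every minor of $M_k$. Any term order refining $\omega$ is therefore diagonal for all the flattenings.

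Now fix any order with this property. Buchberger's criterion involves two polynomials at a time, so it suffices to show that the minors coming from any two flattenings $M_k$ and $M_l$, with $k<l$, form a Gr\"obner basis. (If $N\leq2$, the statement is classical.) Write
\[u=(\alpha,j,\beta),\qquad \alpha=(u_1,\dots,u_k),\quad j=(u_{k+1},\dots,u_l),\quad \beta=(u_{l+1},\dots,u_N).\]
Let $A_j$ be the matrix $(x_{\alpha j\beta})$, with the rows $\alpha$ in colexicographic order and the columns $\beta$ in lexicographic order. Then $M_k$ is the horizontal concatenation of the $A_j$ in the lexicographic order on $j$. The matrix $M_l$ is their vertical concatenation in the colexicographic order on $j$. Proposition \ref{prop:two} applies.
\end{proof}

\begin{cor}
Let $\Delta$ be the simplicial complex whose faces are the sets of indices that, for every $k$, contain no main diagonal of a submatrix of $M_k$ of size $r_k+1$. Then the Stanley--Reisner ideal of $\Delta$ is an initial ideal of the ideal of the tensor train variety. In particular, the degree of the variety is the number of faces of $\Delta$ of maximum size.
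\end{cor}

\begin{proof}
Combine Theorem \ref{thm:train} with Lemma \ref{lem:basic}(2).
\end{proof}

A different expression for this degree was obtained by Rosana--Schmidt \cite{RS}, using integral geometry.

\subsection{Edges of rank one}

\begin{lem}\label{lem:segre}
Suppose that move \textup{(D)} splits $\cN$ into $\cN'$ and $\cN''$. If each of $G'=G(\cN',\bn')$ and $G''=G(\cN'',\bn'')$ is a Gr\"obner basis for some term order, then so is $G=G(\cN,\bn)$.
\end{lem}

\begin{proof}
Let $e$ be the deleted edge. Denote the variables of the three networks by $y_u$, $z_v$ and $x_{uv}$, so that $M_e=(x_{uv})$. Let $\varphi$ be the ring map $x_{uv}\mapsto y_uz_v$. To compare two monomials in $x$, first compare the $y$-parts of their images, then the $z$-parts, and break the remaining ties by a diagonal order for $M_e$. Call a monomial standard if no leading monomial of an element of $G$ divides it. We show that the standard monomials are linearly independent modulo $\langle G\rangle$.

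An element of $G$ coming from an edge of $\cN'$ has the form $\det(x_{(\alpha_i,\beta_j)v_j})_{i,j}$, where the $\alpha_i$ index the side of that edge away from $e$. Its image is
\begin{equation}\label{eq:image}
\det(y_{(\alpha_i,\beta_j)})\cdot\prod_j z_{v_j},
\end{equation}
and the determinant here is zero or, up to sign, an element of $G'$. The same holds for $\cN''$, and $\varphi$ kills the minors of $M_e$ of size two. Thus $\varphi$ maps $\langle G\rangle$ into $\langle G',G''\rangle$.

A standard monomial $m$ contains no diagonal of $M_e$ of length two. It is therefore determined by its multisets of rows and columns, that is, by $\varphi(m)$. Suppose that $\varphi(m)$ is divisible by the leading monomial of an element of $G'$. After numbering its columns suitably, this element is $\pm\det(y_{(\alpha_i,\beta_j)})$, with leading monomial $\prod_i y_{(\alpha_i,\beta_i)}$. Then $m$ is divisible by $\prod_i x_{(\alpha_i,\beta_i)v_i}$ for some indices $v_i$. By \eqref{eq:image}, this product is the leading monomial of an element of $G$, a contradiction. The same argument applies to $G''$.

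So $\varphi$ maps the standard monomials injectively to products of a standard monomial for $G'$ and a standard monomial for $G''$. These products are linearly independent modulo $\langle G',G''\rangle$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{An obstruction}
We return to two flattenings. Consider variables $x_{ijk}$, with $i,k\in[d]$ and $j$ in a finite set $J$. Let $H$ be the flattening with rows indexed by $i$, and let $V$ be the flattening with columns indexed by $k$. Given a term order, call two distinct elements $j_1,j_2\in J$ \emph{twins} if, for all $i\neq i'$ and $k\neq k'$,
\[x_{ij_1k}\text{ and }x_{i'j_2k'}\text{ lead in }H\iff\text{they lead in }V.\]
The same equivalence holds automatically when $j_1=j_2$, because the two minors of size two then coincide up to sign.

\begin{lem}\label{lem:twins}
Let $1\leq r\leq s<r|J|$ and $d\geq s+1$. Suppose that the term order is diagonal for $H$, for some ordering of its columns, and that $J$ contains a pair of twins. Then $I_{r+1}(H)+I_{s+1}(V)$ contains a nonzero form $h$ of degree $s+1$ such that $\LM(h)$ does not lie in $\ini(I_{r+1}(H))$, and is not the leading monomial of a minor of $V$.
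\end{lem}

\begin{proof}
Let $m$ be the integer with $(m-1)r\leq s<mr$, so that $2\leq m\leq|J|$. Choose a subset $J_0\subset J$ of size $m$ containing the twins $j_1$ and $j_2$. Choose $s+1$ distinct pairs $(c(t),j(t))\in[r]\times J_0$, for $t\in[s+1]$. Then
\[\delta=\det\big(x_{t\,j(t)\,k}\big)_{t,k\in[s+1]}\]
is a minor of $V$, up to sign.

Consider the tensor with $x_{ijk}=1$ if $i,k\leq s+1$, $c(i)=c(k)$ and $j=j(k)$, and with all other entries zero. Its flattening $H$ has at most $r$ distinct nonzero rows, and the matrix defining $\delta$ becomes the identity. Hence $\delta\notin I_{r+1}(H)$.

Let $h$ be the remainder of $\delta$ on division by the minors of $H$ of size $r+1$. These minors form a Gr\"obner basis, so $h\neq0$ and $\LM(h)\notin\ini(I_{r+1}(H))$. Each step of the division replaces a monomial by monomials obtained from it by permuting the first indices of its factors. Consequently, the $s+1$ factors of $\LM(h)$ have distinct first indices, distinct third indices, and second indices in $J_0$.

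Suppose that $\LM(h)$ is the leading monomial of a minor of $V$. Then its factors pairwise lead in $V$. Divide $J_0$ into $m-1$ classes, namely $\{j_1,j_2\}$ and the remaining singletons. Since $s+1>(m-1)r$, some $r+1$ factors have their second indices in the same class. These factors pairwise lead in $H$, so their product is the leading monomial of a minor of $H$ of size $r+1$. This contradicts $\LM(h)\notin\ini(I_{r+1}(H))$.
\end{proof}

\subsection{Tucker varieties}
Fix $N\geq3$ and integers $\rho_1,\dots,\rho_N$ such that
\begin{equation}\label{eq:essential}
2\leq\rho_a<\prod_{b\neq a}\rho_b\qquad\text{for all }a.
\end{equation}
In a format with $n_a\geq\rho_a$ for all $a$, the \emph{Tucker variety} $Y$ consists of the tensors with $\rk M_{\{a\}}\leq\rho_a$ for all $a$. Write $\rho(A)=\prod_{a\in A}\rho_a$, and let $A^c$ be the complement of $A$. The largest rank of $M_A$ on $Y$ is $\min(\rho(A),\rho(A^c))$. The upper bound is \eqref{eq:rank}, and it is attained because $Y$ contains every tensor of format $(\rho_1,\dots,\rho_N)$, extended by zeros.

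Let $\cF$ be the set of all minors of $M_A$ of size greater than $\min(\rho(A),\rho(A^c))$, as $A$ ranges over \emph{all} sets of modes. These polynomials vanish on $Y$. We show that even this enlarged set fails to be a Gr\"obner basis.

\begin{prop}\label{prop:tucker}
There is an integer $n>\max_a\rho_a$ such that, in the format $(n,n,n,\rho_4,\dots,\rho_N)$, the set $\cF$ is not a Gr\"obner basis for any term order.
\end{prop}

\begin{proof}
Set $d=1+\max_a\rho_a$. We use the product Ramsey theorem \cite[\S 5.1]{GRS}: given $d$ and a number of colours, there is an $n$ such that every colouring of $\binom{[n]}{2}^3$ is constant on $\binom{B_1}{2}\times\binom{B_2}{2}\times\binom{B_3}{2}$ for some subsets $B_1,B_2,B_3\subset[n]$ of size $d$.

\emph{Step 1: a uniform subtensor.}
A choice of two indices in each of the first three modes gives a subtensor of format $(2,2,2,\rho_4,\dots,\rho_N)$, which we call a \emph{box}. Identify all boxes with each other by the order-preserving maps on indices. A term order induces a total order on the quadratic monomials of each box, and we take this total order as the colour of the box. The number of possible colours depends only on the $\rho_a$. Choose $n$ accordingly.

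Suppose that $\cF$ is a Gr\"obner basis for some term order $\prec$. By Ramsey's theorem and Lemma \ref{lem:basic}(3), we may pass to a subtensor of format $(d,d,d,\rho_4,\dots,\rho_N)$ in which all boxes have the same colour.

\emph{Step 2: the order is diagonal for $M_{\{a\}}$, for $a=1,2,3$.}
Let $\gamma\neq\gamma'$ be columns of $M_{\{a\}}$, and let $i<i'$ be rows. The four corresponding entries lie in a box whose indices in the modes other than $a$ can be chosen depending only on $\gamma$ and $\gamma'$. Thus whether
\[x_{i\gamma}x_{i'\gamma'}\succ x_{i\gamma'}x_{i'\gamma}\]
holds is independent of the rows $i<i'$. Extend $\prec$ to Laurent monomials, and order the columns so that $x_{1\gamma}/x_{2\gamma}$ decreases. Then every minor of size two has its diagonal as leading monomial, as required.

\emph{Step 3: twins.}
In a box, set the indices in the modes $4,\dots,N$ equal to $1$ and omit them from the notation. Consider the four monomials
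\[x_{111}x_{222},\qquad x_{211}x_{122},\qquad x_{121}x_{212},\qquad x_{112}x_{221}.\]
Let $\tau_a$ exchange the $a$th indices of the two factors. The factors of one of these monomials $w$ lead in $M_{\{a\}}$ exactly when $w\succ\tau_aw$. The maps $\tau_1,\tau_2,\tau_3$ are the three fixed-point-free involutions of this set of four monomials. One of them, say $\tau_c$, exchanges the two largest monomials. Write $\{a,b,c\}=\{1,2,3\}$, with $\rho_a\leq\rho_b$. Both $\tau_a$ and $\tau_b$ exchange the two largest monomials with the two smallest. Hence
\begin{equation}\label{eq:twin}
w\succ\tau_aw\iff w\succ\tau_bw
\end{equation}
for all four monomials $w$. As all boxes have the same colour, \eqref{eq:twin} holds in every box, with the same $a$ and $b$.

Using Lemma \ref{lem:basic}(3) again, restrict mode $c$ to $\rho_c\geq2$ of its indices. Every mode $p\neq a,b$ now has exactly $\rho_p$ indices. Combine all these modes into a single index $j\in J$. We are then in the setting of Lemma \ref{lem:twins}, with
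\[H=M_{\{a\}},\qquad V=M_{\{b\}}^{\,t},\qquad r=\rho_a,\qquad s=\rho_b.\]
The inequality $s<r|J|$ is \eqref{eq:essential}. By \eqref{eq:twin}, two elements of $J$ that differ in mode $c$ and equal $1$ in the modes $4,\dots,N$ are twins. Let $h\in\langle\cF\rangle$ be the form given by the lemma.

\emph{Step 4: no minor accounts for $\LM(h)$.}
Since $\cF$ is a Gr\"obner basis, $\LM(h)$ is divisible by $\LM(g)$ for some $g\in\cF$. After transposing, $g$ is a minor of a flattening $M_A$ with $a\in A$. Its size $t$ satisfies
\[\min(\rho(A),\rho(A^c))<t\leq\rho_b+1.\]

Suppose first that $b\in A$. Then $M_A$ has $\rho(A^c)$ columns, so $t\leq\rho(A^c)$. It follows that $t>\rho(A)\geq2\rho_b$, which is impossible.

Suppose next that $b\notin A$ and $t>\rho(A)$. By \eqref{eq:rank}, $g$ vanishes on every tensor with $\rk H\leq\rho_a$. Then $g$ lies in the prime ideal $I_{\rho_a+1}(H)$, contradicting the choice of $h$.

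The remaining possibility is that $b\notin A$ and $t>\rho(A^c)$. As all the $\rho_p$ are at least two, this forces $A^c=\{b\}$ and $t=\rho_b+1$. Then $g$ is a minor of $V$ with $\LM(g)=\LM(h)$, again contradicting the choice of $h$.
\end{proof}

\subsection{General trees}
Call a network \emph{reduced} if neither move applies to it. This means that all ranks are at least two, and that
\begin{equation}\label{eq:reduced}
r_e<\prod_{f\ni v,\ f\neq e}r_f\qquad\text{whenever }v\notin P\text{ and }e\ni v.
\end{equation}
In a reduced network with at least one edge, every vertex outside $P$ therefore has degree at least three. In particular, all leaves are physical.

\begin{lem}\label{lem:star}
Suppose that a reduced network is not a path. Then there are a vertex $v$ of degree $k\geq3$ and physical vertices $p_1,\dots,p_k$, one in each component of $T\setminus v$, with the following property. If $\rho_a$ is the smallest rank on the path from $v$ to $p_a$, then either $v$ is physical or $\rho_1,\dots,\rho_k$ satisfy \eqref{eq:essential}.
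\end{lem}

\begin{proof}
For an oriented edge $e=(w\to v)$, consider the paths that begin with $e$ and end at a physical vertex. Let $b(e)$ be the maximum, over these paths, of the smallest rank on the path. Then $2\leq b(e)\leq r_e$. We call $e$ \emph{tight} if $b(e)=r_e$. Once the central vertex is chosen, we take the $p_a$ so that the $\rho_a$ are the values of $b$ on the edges leaving it.

If all oriented edges are tight, any vertex of degree at least three works, by \eqref{eq:reduced}. Otherwise, among the edges that are not tight, choose $e=(w\to v)$ with $b(e)$ minimal. Subject to this, take the number of vertices on the side of $v$ to be minimal. Since $e$ is not tight, $v$ is not physical, so it has degree at least three. Moreover
\[b(e)=\max_f b(f),\]
where $f$ ranges over the edges leaving $v$ other than $\bar e=(v\to w)$. By the choice of $e$, each such $f$ is tight, so $r_f=b(f)\leq b(e)$.

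We claim that $v$ works. If $\bar e$ is tight, this is \eqref{eq:reduced}. If not, then $b(\bar e)\geq b(e)$ by minimality, so $b(\bar e)$ is the largest of the $\rho_a$. It is enough to check \eqref{eq:essential} for the largest one, and indeed
\[b(\bar e)<r_e<\prod_f r_f.\qedhere\]
\end{proof}

\begin{thm}\label{thm:main}
Let $\cN$ be a network, and choose any reduction of it.
\begin{enumerate}
\item If every component of the reduction is a path, then for every format $\bn$ there is a term order for which $G(\cN,\bn)$ is a Gr\"obner basis.
\item Otherwise, there is an integer $n$ such that, whenever $n_v\geq n$ for all $v\in P$, the set $G(\cN,\bn)$ is not a Gr\"obner basis for any term order.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), start from Theorem \ref{thm:train} and undo the moves one at a time. Move (D) is handled by Lemma \ref{lem:segre}. Suppose that move (C) takes $\cN$ to $\cN'$, and that $G(\cN',\bn)$ is a Gr\"obner basis. The two networks define the same variety, and $G(\cN',\bn)$ generates its ideal by Lemma \ref{lem:basic}(2). The set $G(\cN,\bn)$ contains $G(\cN',\bn)$ and lies in this ideal, so it is a Gr\"obner basis too.

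For (2), apply Lemma \ref{lem:star} to a component of the reduction that is not a path. If $v$ is not physical, put $N=k$. If $v$ is physical, put $N=k+1$, $p_N=v$ and $\rho_N=\max(\rho_1,\dots,\rho_k)$. In both cases $\rho_1,\dots,\rho_N$ satisfy \eqref{eq:essential}. Let $n$ be given by Proposition \ref{prop:tucker}.

The moves preserve the set of physical vertices, so we may regard $p_1,\dots,p_N$ as vertices of $\cN$. Let $\bn'$ be the format with values $n,n,n,\rho_4,\dots,\rho_N$ at these vertices and value $1$ elsewhere. We claim that $X(\cN,\bn')$ is the Tucker variety $Y$. Move (C) does not change the variety, and by \eqref{eq:segre} the other components of the reduction contribute only scalars. In the chosen component, the edges on the path from $v$ to $p_a$, for $a\leq k$, all give the flattening of the single mode $p_a$. Together they bound its rank by $\rho_a$. Every other edge gives a flattening with one row or one column, and imposes no condition. Finally, if $v$ is physical, the Tucker condition on its mode is empty, because that mode has dimension $\rho_N$. This proves the claim.

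Now suppose that $G(\cN,\bn)$ is a Gr\"obner basis, with all physical dimensions at least $n$. By Lemma \ref{lem:basic}, $G(\cN,\bn')$ is a Gr\"obner basis of the ideal of $Y$. For each edge $e$ of the original tree, $r_e$ is at least the largest rank of $M_e$ on $Y$. Therefore $G(\cN,\bn')\subset\cF$. Since $\cF$ lies in the ideal of $Y$, it is a Gr\"obner basis as well, contradicting Proposition \ref{prop:tucker}.
\end{proof}

\section{Examples}\label{sec:examples}

We first apply Theorem \ref{thm:main} to two standard families.

\begin{eg}[Tucker format]
Let $T$ be a star whose physical vertices are its leaves. Delete the edges of rank one, and let $r_1\leq\dots\leq r_k$ be the remaining ranks. At most one edge can be contracted, since the centre then becomes physical. So the minors form a Gr\"obner basis in every format exactly when $k\leq2$, or when $k=3$ and $r_3\geq r_1r_2$.

Thus the ranks $(2,2,4)$ admit a suitable term order in every format, while $(2,2,3)$ and $(2,2,2)$ admit none in large formats. The last case is the variety of secant lines to a Segre product of three projective spaces.
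\end{eg}

\begin{eg}[Hierarchical Tucker format]
Let $T$ be a trivalent tree with at least three leaves, whose physical vertices are its leaves. Give every edge the same rank $r\geq2$. Since $r<r^2$, the network is reduced, so no term order works in large formats.
\end{eg}

We end by showing that the term order in Theorem \ref{thm:train} cannot be replaced by the most familiar ones. Order the variables of a tensor with three modes by $x_{111}\succ x_{112}\succ\cdots$, following the lexicographic order on indices. Arrange both the rows and the columns of $M_1$ and $M_2$ lexicographically. Then the lexicographic term order is diagonal for both matrices, and the graded reverse lexicographic order is antidiagonal for both.

\begin{prop}\label{prop:lex}
Consider the tensor train of format $(5,4,5)$ and ranks $(2,2)$, with the rows and columns of $M_1$ and $M_2$ ordered lexicographically. If a term order is diagonal for both matrices, or antidiagonal for both, then the minors are not a Gr\"obner basis.
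\end{prop}

\begin{proof}
Put $I=I_3(M_1)$ and $I'=I_3(M_2)$. Grade $S$ by the multisets of indices in the three modes, and work in the multidegree of
\[w=x_{135}\,x_{243}\,x_{321}\,x_{412}\,x_{544}.\]
We show that $\ini(I)+\ini(I')$ has smaller dimension than $I+I'$ in this multidegree. The five first indices are distinct, so the substitution $i\mapsto6-i$ in the first mode turns the relevant antidiagonals of both matrices into diagonals. It therefore suffices to treat diagonal orders. Since $\ini(I)$ and $\ini(I')$ are the same for all of them, we may choose a convenient one: first compare the weights $\omega(x_{ijk})=ij$, and then use the lexicographic order. This order is diagonal for both matrices.

The monomial $w$ is divisible by the diagonal $x_{135}x_{243}x_{544}$ of $M_1$ and by the diagonal $x_{321}x_{412}x_{544}$ of $M_2$. So $w\in\ini(I)\cap\ini(I')$. By inclusion and exclusion of dimensions, it remains to show that $w\notin\ini(I\cap I')$.

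Suppose that $g\in I\cap I'$ is multihomogeneous with $\LM(g)=w$. Let $g_0$ be the sum of the terms of $g$ that use the same rows of $M_2$ as $w$, namely
\begin{equation}\label{eq:rows}
(1,3),\quad(2,4),\quad(3,2),\quad(4,1),\quad(5,4).
\end{equation}
The ideal $I'$ is homogeneous for the grading by rows of $M_2$, so $g_0\in I'$.

The ideal $\ini_\omega(I)$ is generated by the $\omega$-initial forms of the minors of $M_1$ of size three \cite[Corollary 1.9]{Stu96}. Take such a minor, with rows $i_1<i_2<i_3$ and with columns whose middle indices are $j_1\leq j_2\leq j_3$. Its initial form is a product of minors of $M_2$, one for each distinct value among the $j_t$, which together use the rows $(i_1,j_1),(i_2,j_2),(i_3,j_3)$. Thus $\ini_\omega(I)$ is also homogeneous for the grading by rows of $M_2$, and it contains the component $g_0$ of $\ini_\omega(g)$.

The only triple of this kind in \eqref{eq:rows} is $(1,3),(2,4),(5,4)$. Hence $g_0$ lies in the ideal of minors of size two of the rows $(2,4)$ and $(5,4)$. Being linear in each of these rows, it changes sign when they are exchanged.

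All terms of $g_0$ have the same weight, and $w$ is lexicographically the largest. So every term contains $x_{135}$, and contains either $x_{243}$ or $x_{244}$. By the antisymmetry just noted,
\[g_0=x_{135}\,(x_{243}x_{544}-x_{244}x_{543})\,q\]
for a nonzero quadric $q$. This is impossible, because $I'$ is a prime ideal generated by cubics.
\end{proof}

\begin{eg}[Permuting the modes]
For three modes, the lexicographic order can be repaired by making the middle index the most significant; this is the setting of \cite{FK,IL}. For $N\geq4$ modes of dimension at least five, with all ranks equal to two, no ordering of the modes by significance works.

Indeed, in one of the triples of modes $(1,2,3)$ and $(2,3,4)$, the middle mode is not the most significant of the three. Restrict to that triple using Lemma \ref{lem:basic}(3). After reversing the path if necessary, the order of significance of the indices of $x_{ijk}$ is either $i,j,k$ or $i,k,j$. The first case is excluded by Proposition \ref{prop:lex}. In the second case any two values of $j$ are twins, and Lemma \ref{lem:twins} applies to a subtensor of format $(3,2,3)$, with $r=s=2$.
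\end{eg}

\end{document}
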